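\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fsum}{\textsc{Sum}}
\newcommand{\flimavg}{\textsc{LimAvg}}
\newcommand{\flimsup}{\textsc{LimSupAvg}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Limit-Average Nested Weighted Automata of Unbounded Width}
\author{Claude}
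\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested weighted automata (NWA) specify quantitative properties such as average response time: a master automaton averages the values that slave automata compute on finite parts of the input. For slave automata that sum non-negative weights, emptiness was known to be \PSPACE-hard and in \EXPSPACE, and the upper bound required finite width when slave automata can walk backwards. For weights of both signs and unbounded width, decidability was open. We settle these questions. First, with non-negative weights, emptiness of bidirectional NWA is \PSPACE-complete, without any assumption on the width. Second, with arbitrary integer weights, emptiness is \PSPACE-complete if all slave automata walk forward, and undecidable if they walk backward. Thus walking backward is free for non-negative weights, while for signed weights it costs decidability.
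\end{abstract}

\section{Introduction}

We study the emptiness problem for limit-average nested weighted automata in which arbitrarily many slave automata may run at the same time. We first recall the model and the known bounds, and then describe our results.

\Topic{Nested weighted automata.}
NWA were introduced by Chatterjee, Henzinger and Otop~\cite{nested}. A master automaton reads an infinite word and launches slave automata. Each of them reads a finite piece of the word and returns the sum of its weights ($\fsum$) or of their absolute values ($\fsum^+$). The value of a run is the limit inferior of the averages of the returned values ($\flimavg$). In bidirectional NWA~\cite{bidir} a slave automaton may walk towards the beginning of the word, which allows one to specify, for instance, the average workload or the average energy level. The emptiness problem asks whether some word has value at most a given threshold.

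\Topic{Known results.}
The complexity depends on the \emph{width}, that is, on how many slave automata are active at one position. For bounded width, given in unary, emptiness is \PSPACE-complete~\cite{mfcs,bidir}. Beyond this case three questions remained.
\begin{compactenum}
\item For $\fsum^+$, emptiness is \PSPACE-hard and in \EXPSPACE, both for forward-only NWA~\cite{nested} and for bidirectional NWA of finite width~\cite{bidir}. The recent overview in~\cite{quak} still lists the \EXPSPACE{} bound.
\item For bidirectional NWA of infinite width, \cite{bidir} gives no decision procedure.
\item For $\fsum$, decidability is left open in~\cite{nested,mfcs}, already for forward-only NWA.
\end{compactenum}

\Topic{Our contributions.}
We answer all three questions (Table~\ref{tab}).
\begin{compactenum}
\item Emptiness of bidirectional $(\flimavg;\fsum^+)$-automata is \PSPACE-complete, with no restriction on the width (Theorem~\ref{th:plus}). This improves the main theorem of~\cite{bidir} to the optimal bound and removes its hypothesis.
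\item Emptiness of forward-only $(\flimavg;\fsum)$-automata is \PSPACE-complete (Theorem~\ref{th:forward}).
\item Emptiness of backward-only $(\flimavg;\fsum)$-automata is undecidable, even for deterministic automata of finite width (Theorem~\ref{th:backward}).
\end{compactenum}
The upper bounds hold for non-deterministic automata with weights in binary. In~\cite{nested} the limit average is defined by the limit superior, whereas \cite{mfcs,bidir} use the limit inferior. The difference matters: with the limit superior, the forward-only problem is \PSPACE-complete for $\fsum^+$ but undecidable for $\fsum$ (Theorem~\ref{th:limsup}).

\Topic{Related works.}
We build on several earlier ideas. Merging slave automata that are in the same state, counting their multiplicities, and guessing small values in advance go back to~\cite{nested}. Inserting a short \emph{barrier}, on which active slave automata terminate, is due to~\cite{bidir}. Our condition for the value $-\infty$ extends the conditions for bounded width in~\cite{mfcs,bidir}. The product of two vectors attached to cycles also governs average costs in integer vector addition systems~\cite{vass}. The undecidability proof uses the classical matrix encoding of Post's correspondence problem~\cite{paterson}. The new ingredients are a counting argument over several scales, which handles infinite width, and certificates that track multiplicities and future weights only modulo two orthogonal subspaces, which handle signed weights.

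The main text gives the constructions and the key ideas. The appendix contains the remaining proofs in full.

\section{Definitions}
\label{s:def}

\subsection{Nested weighted automata}

We use the model of~\cite{bidir}. An NWA consists of a B\"uchi automaton with state set $Q$, the \emph{master automaton}, and finitely many \emph{slave automata}. These are finite-word automata with integer weights on transitions, each declared \emph{forward} or \emph{backward}. Every master transition is labeled by the slave automaton that it invokes.

A run on an infinite word $w$ consists of a run of the master automaton and, for each position $i$, a run of the slave automaton invoked there. This run reads a finite prefix of $w[i]w[i+1]\cdots$ (forward) or of $w[i]w[i-1]\cdots w[1]$ (backward). If the prefix is empty, the position is \emph{silent}. Otherwise the slave automaton returns the sum of its weights ($\fsum$) or of their absolute values ($\fsum^+$). We identify $\fsum^+$ with $\fsum$ over non-negative weights. The run is \emph{accepting} if all its component runs are accepting and infinitely many positions are not silent. If $v_1,v_2,\ldots$ are the returned values in order of invocation, the value of the run is
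\[ \liminf_{k\to\infty}\ (v_1+\dots+v_k)/k .\]
The value of a word is the infimum of the values of its accepting runs. The \emph{emptiness problem} asks, given an NWA and a rational $\lambda$, whether some word has value at most $\lambda$. All numbers are written in binary.

An NWA is \emph{deterministic} if all its components are, and no transition leaves an accepting state of a slave automaton. It has \emph{finite width} if in every accepting run each position is read by finitely many slave automata.

\Paragraph{The lower bound.}
Emptiness is \PSPACE-hard already for forward-only NWA with all weights $0$~\cite{nested}. Indeed, slave automata invoked at $k$ consecutive positions can run $k$ given finite automata on the same word, and non-emptiness of intersection is \PSPACE-hard~\cite{kozen}. So only upper bounds need proof. By Savitch's theorem~\cite{savitch}, our algorithms may be non-deterministic.

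\subsection{Tiles and paths}

Let $S$ consist of two disjoint copies of the states of all slave automata, and let $C\geq1$ bound the absolute values of the weights. Put
\[ n=|S|,\qquad N=2|Q|\,2^n(n+1)^{2n}. \]
A \emph{configuration} is a pair $(q,A)$ with $q\in Q$ and $A\subseteq S$. It is \emph{initial} if $q$ is initial and $A=\emptyset$.

\Paragraph{Tiles.}
A \emph{tile} from $(q,A)$ to $(q',A')$ describes one step of a run. Its \emph{inputs} are the forward states in $A$ and the backward states in $A'$. Its \emph{outputs} are the forward states in $A'$ and the backward states in $A$. The tile specifies:
\begin{compactitem}
\item a letter, and a master transition from $q$ to $q'$ on this letter;
\item a \emph{source}, which is a copy of an initial state of the invoked slave automaton; the source may be omitted if that automaton accepts the empty word;
\item for each input and for the source, a transition on the letter within the same copy, and a \emph{successor}. The successor is either the target of the transition, which must then be an output, or the \emph{sink}, in which case the target must be accepting.
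\end{compactitem}
The edge to the successor carries the weight of the transition. We require every output to be the successor of an input or of the source.

\Paragraph{Paths.}
A \emph{path} is a sequence of tiles with matching configurations. \emph{Cut} $i$ lies between tiles $i$ and $i+1$, and a \emph{node} is a slave state at a cut. The \emph{thread} of a node or source is obtained by following successors. A finite path $\pi$ has inputs and outputs at its two ends, as a tile does, and we use the following notation:
\begin{compactitem}
\item $\ex_\pi(s)$, the \emph{exit} of $s$, is the output or sink at which the thread of $s$ leaves $\pi$;
\item $\wt_\pi(s)$ is the weight of this thread within $\pi$;
\item $\cnt_\pi(o)$ is the number of sources with exit $o$, and $\#\pi$ is the number of all sources.
\end{compactitem}
The path is \emph{killing} if the exit of every forward input is the sink.

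An infinite path is \emph{accepting} if it starts in an initial configuration, has infinitely many sources, visits accepting master states infinitely often, and all its threads reach the sink. The \emph{value of a source} is the weight of its thread. The value of the path is the limit inferior of the averages of the values of its sources.

\begin{lemma}
\label{l:paths}
Every accepting path yields an accepting run with the same sequence of values. Conversely, for every accepting run there is an accepting path whose $k$-th source has value at most the $k$-th returned value, for all $k$.
\end{lemma}

\begin{lemma}
\label{l:short}
For every finite path $\pi$ there is a path $\pi'$ of length at most $N$, called a \emph{shortening} of $\pi$, with the following properties. It is obtained by deleting tiles and has the same end configurations. Every input keeps its exit, and its thread uses a subsequence of its former edges. We have $\cnt_{\pi'}(o)\leq\cnt_\pi(o)$ for every output $o$. If $\pi$ visits an accepting master state, so does $\pi'$.
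\end{lemma}

\section{Examples}

The following examples show the two phenomena that we have to deal with.

\begin{example}[Infinite width]
On words $a^ib^\omega$, invoke at every $b$ a backward slave automaton that counts the letters $a$ up to the beginning of the word (marked by a special letter). Infinitely many slave automata read the first position, and the value is $i$. So a finite prefix can determine the value, and no barrier terminates the active slave automata.
\end{example}

\begin{example}[Squares]
\label{ex:squares}
Consider words made of blocks $a^ib^jc$. Backward slave automata can return $2l-1$ at the $l$-th letter $a$ and $2l-1-2i$ at the $l$-th letter $b$ of a block. The block then contributes $(i-j)^2$, and every partial sum within it is a square.

Forward slave automata obtain the same total by returning $2(i-l)+1-2j$ and $2(j-l)+1$, respectively. But now the partial sum after the letters $a$ is $i^2-2ij$. With $i=1$ and rapidly growing $j$, the value is $-\infty$.
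\end{example}

\section{The absolute sum value function}
\label{s:plus}

In this section all weights are non-negative.

\begin{theorem}
\label{th:plus}
The emptiness problem for non-deterministic $(\flimavg;\fsum^+)$-automata with bidirectional slave automata, of arbitrary width, is \PSPACE-complete. If some word has finite value, then a least value exists, is rational, and can be computed in polynomial space.
\end{theorem}

\Topic{Key ideas.}
At each node we store one number: either the weight that its thread will still collect, or the number of slave automata that pass through it. This turns the value into the mean of a cycle in an infinite graph. We first show that every run is approximated by such cycles. Only then do we insert barriers. They are cut out of the cycle itself, so they need not terminate the threads that go on forever. This makes all stored numbers exponential, and they fit in polynomial space.

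\Paragraph{The graph $\GG$.}
A \emph{vertex} is a configuration in which each slave state $s$ is either \emph{priced}, with a price $p(s)\in\N$, or \emph{loaded}, with a load $\ell(s)\in\N$. The sink is priced with price $0$, and every source is loaded with load $1$. In formulas, $p(s)=0$ for loaded $s$. For a finite path $\pi$ whose ends are labeled by vertices $v,v'$, consider two conditions.
\begin{compactitem}
\item[(P)] For each priced input $s$, the exit is priced and $p(s)=\wt_\pi(s)+p(\ex_\pi(s))$.
\item[(L)] For each loaded output $o$, the load $\ell(o)$ equals the sum of $\ell(s)$ over the loaded inputs and sources $s$ with exit $o$.
\end{compactitem}
The edges of $\GG$ from $v$ to $v'$ are the tiles that satisfy (P) and (L). The \emph{charge} of an edge $\pi$ is
\begin{equation}
\label{eq:charge}
\ch(\pi)=\sum_{s\text{ loaded input or source}}\ell(s)\,\bigl(\wt_\pi(s)+p(\ex_\pi(s))\bigr).
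\end{equation}
We reserve the word \emph{walk} for paths in labeled graphs such as $\GG$. The charge of a walk is the sum of the charges of its edges.

Every walk satisfies (P), (L) and \eqref{eq:charge}. To see this, send $\ell(s)$ tokens along the thread of each loaded input or source $s$. By (L), every load is the number of tokens that pass through its node. A token is charged for the edges up to its first priced node, and for the price of that node. By (P), this price is the rest of its weight plus the price of its exit.

\Paragraph{Admissible vertices.}
A \emph{connector} from $v$ to $v'$ is a path that satisfies (P) with ``$p(s)\geq$'', and satisfies (L) for forward outputs with ``$\ell(o)\geq$''. Walks are connectors, and connectors are closed under concatenation and shortening. A \emph{reset} at $v$ is a killing connector from $v$ to $v$ that visits an accepting master state. The vertex $v$ is \emph{admissible} if there are a connector $x$ from an initial configuration to $v$ and a reset $z$ at $v$.

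If $y_1y_2$ is a closed walk at such a vertex, then $xy_1$ and $y_2zy_1$ show that the end of $y_1$ is admissible too. A closed walk $y$ is \emph{proper} if its vertices are admissible and $\#y\geq1$. Its \emph{ratio} is $\ch(y)/\#y$.

\begin{lemma}
\label{l:sound}
For every proper closed walk there is an accepting path whose value is at most its ratio.
\end{lemma}

\begin{lemma}
\label{l:large}
If an accepting path has value $\gamma<\infty$, then for every $\gamma'>\gamma$ there is a proper closed walk of ratio at most $\gamma'$.
\end{lemma}

Let $B=3(n+2)CN$, and let $\GG_B$ be the subgraph of $\GG$ in which all prices and loads are at most $B$.

\begin{lemma}
\label{l:small}
For every proper closed walk in $\GG$ there is a proper simple cycle in $\GG_B$ whose ratio is no larger.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:plus}]
Let $\gamma^*$ be the least ratio of a proper simple cycle in the finite graph $\GG_B$, or $\infty$ if there is none. By Lemmas~\ref{l:paths}, \ref{l:large} and~\ref{l:small}, no accepting run has value below $\gamma^*$. By Lemmas~\ref{l:paths} and~\ref{l:sound}, a finite $\gamma^*$ is attained. So it suffices to decide whether $\gamma^*\leq\lambda$.

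The graph $\GG_B$ has at most $|Q|(2B+3)^n$ vertices, each of polynomial size. We guess a vertex $v$. We then guess, tile by tile, a connector to $v$ and a reset at $v$, both of length at most $N$. To verify them we store, for the part guessed so far, the exits and weights of its inputs and the counts of its forward outputs. These are $O(n)$ numbers of size at most $CN$. Finally we guess a cycle through $v$ in $\GG_B$, add up its charges and its sources, and compare the ratio with $\lambda$. All this takes polynomial space. A finite $\gamma^*$ is a fraction with polynomially many bits, so it can be found by trying all such fractions.
\end{proof}

\section{The sum value function}
\label{s:sum}

We now allow weights of both signs.

\subsection{Forward-walking slave automata}

\begin{theorem}
\label{th:forward}
The emptiness problem for non-deterministic $(\flimavg;\fsum)$-automata with forward-walking slave automata is \PSPACE-complete.
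\end{theorem}

\Topic{Key ideas.}
At a cut, a cycle in the past adds a vector $\alpha$ to the multiplicities, and a cycle in the future adds a vector $\beta$ to the weights still to be collected. If $\alpha\beta<0$, the value $-\infty$ arises as in Example~\ref{ex:squares}. Otherwise all such products are non-negative, and barriers ensure that few of them are positive. So the past and the future are orthogonal up to small errors. It then suffices to know the future weights modulo a subspace $V$ and the multiplicities modulo $V^\perp$.

\Paragraph{Notation.}
For a finite path $\pi$, let $E_\pi$ be the $0/1$ matrix with entry $1$ at $(s,o)$ if the input $s$ has the output $o$ as its exit. Thus $\pi$ is killing if and only if $E_\pi=0$. Let $\vw_\pi$ be the column vector of the weights $\wt_\pi(s)$ of the inputs, and $\va_\pi$ the row vector of the counts $\cnt_\pi(o)$. Let $f_\pi$ be the sum of $\wt_\pi(\sigma)$ over the sources $\sigma$. Then $E_{\pi\rho}=E_\pi E_\rho$ and
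\begin{equation}
\label{eq:compose}
\vw_{\pi\rho}=\vw_\pi+E_\pi\vw_\rho,\qquad
\va_{\pi\rho}=\va_\pi E_\rho+\va_\rho,\qquad
f_{\pi\rho}=f_\pi+\va_\pi\vw_\rho+f_\rho .
\end{equation}
A strongly connected component of the graph of configurations and tiles is \emph{live} if it is reachable from an initial configuration and contains a killing path, a tile with a source, and an accepting master state. Every accepting path eventually stays in a live component. Unless said otherwise, configurations and finite paths in this subsection lie within a live component.

\Paragraph{Past and future vectors.}
Fix a configuration $c$. The \emph{future graph} of $c$ has as vertices the pairs $(d,E)$, where $E$ is the matrix of a partial map from the slave states of $c$ to those of $d$. A tile $\theta$ from $d$ to $d'$ gives edges $(d,E)\to(d',EE_\theta)$ with vector $E\vw_\theta$. A path $z$ from $c$ lifts to a walk from $(c,I)$ whose vectors sum to $\vw_z$.

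In the \emph{past graph} of $c$ the partial maps go from $d$ to $c$, and $\theta$ gives edges $(d,E_\theta E)\to(d',E)$ with vector $\va_\theta E$. A path $x$ to $c$ lifts to a walk to $(c,I)$ whose vectors sum to $\va_x$. Both graphs have at most $N$ vertices.

A \emph{future vector} $\beta$ is the sum of the vectors on a simple cycle of the future graph that is reachable from $(c,I)$. A \emph{past vector} $\alpha$ is the sum on a simple cycle of the past graph from which $(c,I)$ is reachable. The entries of $\beta$ are at most $CN$ in absolute value. The entries of $\alpha$ are non-negative and sum to at most $N$.

The edges of a walk, counted with multiplicity, split into a simple path and simple cycles. Hence for killing paths $x$ to $c$ and $z$ from $c$ there are \emph{decompositions}
\begin{equation}
\label{eq:decomp}
\va_x=\va_{x'}+\textstyle\sum_j\alpha_j,\qquad \vw_z=\vw_{z'}+\sum_l\beta_l .
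\end{equation}
Here $x',z'$ are killing paths of length at most $N$ with the same ends as $x,z$, the $\alpha_j$ are past vectors, and the $\beta_l$ are future vectors. Any one simple cycle made of edges of the lifted walk can be required to occur in the decomposition, since removing it leaves a flow with the same ends.

We consider the following condition.
\begin{compactitem}
\item[$(*)$] There are a configuration $c$, a killing path $x$ to $c$ and a future vector $\beta$ of $c$ with $\va_x\beta<0$.
\end{compactitem}

\begin{lemma}
\label{l:star}
Condition $(*)$ can be checked in polynomial space. If it holds, some accepting path has value $-\infty$. If it fails, then $\alpha\beta\geq0$ for all past and future vectors of the same configuration.
\end{lemma}

\Paragraph{The graph $\HH$.}
Let $D=4CN^2+2N\lceil|\lambda|+1\rceil$. A vertex of $\HH$ is a tuple $(c,V,\mu,p)$, where $c$ is a configuration and the following objects are indexed by its slave states:
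\begin{compactitem}
\item $V$ is a space of rational column vectors, given by at most $n$ spanning vectors with integer entries in $[-CN,CN]$;
\item $\mu$ is a row vector of natural numbers with sum at most $N(nD+1)$;
\item $p$ is a column vector with integer entries in $[-CN,CN]$.
\end{compactitem}
A tile $\theta$ from $c$ to $c'$ is an edge from $(c,V,\mu,p)$ to $(c',V',\mu',p')$ if
\begin{equation}
\label{eq:edge}
E_\theta V'\subseteq V,\qquad \vw_\theta+E_\theta p'-p\in V,\qquad \mu E_\theta+\va_\theta-\mu'\perp V'.
\end{equation}
Its charge is $\ch(\theta)=f_\theta+\va_\theta p'+\mu(\vw_\theta+E_\theta p'-p)$.

A \emph{certificate} consists of a killing closed walk $z$ and a simple cycle $y$ at the same vertex of $\HH$, such that either $\#y\geq1$ and $\ch(y)\leq\lambda\cdot\#y$, or $\#y=0$ and $\ch(y)<0$.

\begin{lemma}
\label{l:certsound}
If there is a certificate, then some accepting path has value at most $\lambda$.
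\end{lemma}

\begin{lemma}
\label{l:certcomplete}
Suppose that $(*)$ fails and that for every $\lambda'>\lambda$ some accepting path has value below $\lambda'$. Then there is a certificate.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:forward}]
By Lemmas~\ref{l:paths} and~\ref{l:star}--\ref{l:certcomplete}, some word has value at most $\lambda$ if and only if $(*)$ holds or there is a certificate. Vertices of $\HH$ have polynomial size. Membership of a tile in a live component is checked by reachability queries in polynomial space, and \eqref{eq:edge} is checked by linear algebra. We guess $z$ edge by edge, storing $E_z$. We guess $y$ edge by edge, storing its charge and its number of sources. This takes polynomial space.
\end{proof}

\subsection{Backward-walking slave automata}

\begin{theorem}
\label{th:backward}
The emptiness problem is undecidable for deterministic $(\flimavg;\fsum)$-automata of finite width with backward-walking slave automata only. It is even undecidable whether some word has value $-\infty$, under the promise that otherwise all words have value at least $0$.
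\end{theorem}

\Topic{Key ideas.}
As in Example~\ref{ex:squares}, backward slave automata can add up the squared errors in a sequence of linear equations. We use equations that encode Post's correspondence problem. The unit of measurement shrinks geometrically from one equation to the next, so that errors do not accumulate. At the end we grant a reward equal to the square of the final unit. Without a solution, the errors always outweigh the reward. With a solution, the reward is quadratic in the length of the word.

\section{Extensions}
\label{s:ext}

Let $\flimsup$ be defined like $\flimavg$, but with the limit superior, as in~\cite{nested}.

\begin{theorem}
\label{th:limsup}
For NWA with forward-walking slave automata, the emptiness problem is \PSPACE-complete for $(\flimsup;\fsum^+)$-automata and undecidable for deterministic $(\flimsup;\fsum)$-automata.
\end{theorem}

\Topic{Key ideas.}
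For non-negative weights, a certificate yields a run whose averages converge. For signed weights, the limit superior can be bounded from below at the ends of blocks, so the dips in Example~\ref{ex:squares} do no harm.

\section{Discussion and Conclusion}

\Topic{Discussion.}
Table~\ref{tab} summarizes the results. Paper~\cite{quak} maximizes instead of minimizing. After negating the weights, Theorems~\ref{th:forward} and~\ref{th:limsup} lower all three of its \EXPSPACE{} bounds for limit-average emptiness to \PSPACE.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Slave value & Direction and width & Previously & This paper\\
\hline
$\fsum^+$ & forward & \EXPSPACE~\cite{nested} & \PSPACE-complete\\
$\fsum^+$ & bidirectional, finite width & \EXPSPACE~\cite{bidir} & \PSPACE-complete\\
$\fsum^+$ & bidirectional, any width & --- & \PSPACE-complete\\
\hline
$\fsum$ & forward & open~\cite{mfcs} & \PSPACE-complete\\
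$\fsum$ & backward or bidirectional & --- & undecidable\\
\hline
\end{tabular}
\caption{Emptiness of $\flimavg$ nested weighted automata of unbounded width.}
\label{tab}
\end{table}

\Topic{Concluding remarks.}
For the limit average of~\cite{mfcs,bidir}, the complexity of emptiness is now known for both sum functions and all choices of directions. For $\flimsup$ we leave two cases unresolved: $\fsum^+$ with backward slave automata, and forward slave automata with only non-positive weights, which is the case marked as open in~\cite{quak}. We have not considered slave automata that change direction during their run.

\appendix
\section*{Appendix}

\section{Proofs from Section~\ref{s:def}}

\begin{proof}[Proof of Lemma~\ref{l:paths}]
The threads of the sources of an accepting path are accepting runs of the invoked slave automata. This gives the first claim.

For the converse, keep the word, the run of the master automaton and the silent positions. Choose $0=t_0<t_1<\cdots$ such that the forward slave automata invoked in $(t_{j-1},t_j]$ terminate by position $t_{j+1}$. Run them in copy $j\bmod2$ of the states, with deadline $t_{j+1}$. The groups $j$ and $j+2$ never meet at a cut, so every forward node has only one deadline.

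A forward node has finitely many accepting continuations that meet its deadline, and a backward node has finitely many accepting continuations anyway. At each source and each node, choose the first step of a continuation of least weight. Following these choices gives every source a finite thread of least weight, which is at most the value returned originally. Keep only the nodes on these threads.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:short}]
Annotate each cut of $\pi$ with four items: its configuration; for each input of $\pi$, the node of its thread at this cut, if any; for each node at this cut, its exit from $\pi$; and whether an accepting master state has occurred so far. There are at most $N$ annotations.

If two cuts have the same annotation, delete the tiles between them. The thread of an input that reaches one of these cuts reaches the other in the same state, so it only loses the edges in between. Every remaining source keeps its exit, because a state has the same exit at both cuts. The last item preserves a visit to an accepting state. Repeat until all annotations differ.
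\end{proof}

\section{Proofs from Section~\ref{s:plus}}

\subsection{The proof of Lemma~\ref{l:sound}}

Let $y$ be a proper closed walk at $v$, let $x$ be a connector from an initial configuration to $v$, and let $z$ be a reset at $v$. The path $x\,y^{k_1}z\,y^{k_2}z\cdots$ is accepting for all $k_1,k_2,\ldots\geq1$. Let $h$ be its prefix before $y^{k_j}$, and write $k=k_j$. Then $h$ is a connector to $v$. We claim that the sources in $hy^k$ have total value at most $k\cdot\ch(y)+O(1)$, where the constant depends only on $h$, $v$ and $z$.

The weights that the sources of $h$ collect within $h$ are constant. A source of $h$ that enters $y^k$ at a priced node collects at most that price afterwards. It remains to consider the sources of $y^k$, and the sources of $h$ that enter $y^k$ at a loaded node $s$. There are at most $\ell(s)$ of the latter for each $s$. By~\eqref{eq:charge}, their weights within $y^k$ and the prices of their exits add up to at most $k\cdot\ch(y)$.

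The price of a priced exit bounds the remaining weight, since $h$ is a connector from an initial configuration and $z$ is a reset. By (L), at most $\ell(o)$ of these threads leave through a loaded exit $o$, and each then collects at most $C(|h|+|z|)$. This proves the claim.

Choose $k_j$ so large that the average at the end of $y^{k_j}$ is at most $\ch(y)/\#y+1/j$. Then the value of the path is at most the ratio of $y$. \qed

\subsection{The proof of Lemma~\ref{l:large}}

Fix the accepting path, and let $r(s)$ be the weight of the thread of a node or source $s$. Let $0<\epsilon<1/4$. We find a proper closed walk of ratio at most $(\gamma+\epsilon)/(1-4\epsilon)$.

\Paragraph{Choice of a scale.}
Put $J=\lceil n/\epsilon\rceil$, $M_0=0$, and
\[ \Lambda_j=|Q|(M_j+n+3)^n,\qquad M_{j+1}=M_j+\lceil3(\gamma+1)\Lambda_j/\epsilon\rceil .\]
The \emph{profile} of a cut consists of its configuration, the numbers $\min(r(s),M_J+1)$ for its nodes, and, for each forward node, the minimum of $N$ and the number of sources whose threads pass through it. There are finitely many profiles. Fix $i_0$ such that the profile of every cut $i\geq i_0$ occurs infinitely often.

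Choose $K$ with $\epsilon K\geq\max(i_0,\Lambda_J)$ such that the first $K$ sources have total value at most $(\gamma+\epsilon)K$. Let the last of them lie in tile $h$. Let $m(s)$ be the number of these $K$ sources whose threads pass through $s$.

Call a cut \emph{$j$-irregular} if it has a node with $M_j<r(s)\leq M_{j+1}$. A cut is $j$-irregular for at most $n$ values of $j$. Consider the $K$ cuts immediately before the first $K$ sources. For some $j<J$, at most $\epsilon K$ of them are $j$-irregular. Fix this $j$, and call such a cut \emph{good} if it is not $j$-irregular and its index is at least $i_0$. There are at least $(1-2\epsilon)K$ good cuts.

\Paragraph{A walk in $\GG$.}
At the cuts $0,\ldots,h$, give a node $s$ the price $r(s)$ if $r(s)\leq M_j$, and the load $m(s)$ otherwise. As $r$ does not increase along threads, the first $h$ tiles become a walk in $\GG$. The loaded inputs of this walk are backward nodes at cut $h$ and have load $0$. So by~\eqref{eq:charge} its charge is at most $(\gamma+\epsilon)K$.

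The vertex $v$ at a cut $i$ with $i_0\leq i\leq h$ is admissible. Indeed, the prefix up to $i$ is a connector to $v$. Take a later cut $i'$ with the same profile, such that the segment from $i$ to $i'$ is killing and visits an accepting state. Label both its ends by $v$. Then it satisfies (P), since the profiles agree. Let $z$ be a shortening of this segment. For a loaded forward output $s$, the count $\cnt_z(s)$ is at most $N$ and at most the number of sources passing through $s$ at cut $i'$. By equality of the profiles, $\cnt_z(s)\leq\ell(s)$. So $z$ is a reset at $v$.

\Paragraph{Few vertices occur at good cuts.}
Call one of the first $K$ sources \emph{heavy} if its value exceeds $M_{j+1}$. The number of heavy sources is $H\leq(\gamma+1)K/M_{j+1}$. Call a node heavy if $r(s)>M_{j+1}$ and $m(s)>0$. Under the successor relation, the heavy nodes and sources form a forest whose leaves are the heavy sources. It has at most $H$ leaves, at most $H$ roots, and at most $H$ nodes with several predecessors.

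Let $W_i$ be the set of loads of the heavy nodes at cut $i$. Suppose that tile $i$ contains no leaf, no edge leaving a root, and no two forest edges with a common end. Then it matches the heavy nodes at its two cuts bijectively and preserves their loads, so $W_{i-1}=W_i$. Hence there are at most $3H+1$ different sets $W_i$.

At a good cut $i$, each slave state is absent, or has a price at most $M_j$, or has a load in $W_i\cup\{0\}$. As $|W_i|\leq n$, at most $(3H+1)\Lambda_j\leq2\epsilon K$ different vertices occur at good cuts.

\Paragraph{Extracting a closed walk.}
Start at the first good cut. Jump to the last good cut with the same vertex, move on to the next good cut, and repeat. There are at most $2\epsilon K$ jumps. They cover disjoint, possibly empty, closed walks at admissible vertices. The source after a good cut lies in one of these walks unless a jump ends at that cut. So the walks contain at least $(1-4\epsilon)K$ sources. Charges are non-negative, so their total charge is at most $(\gamma+\epsilon)K$. One of them contains a source and has the required ratio. \qed

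\subsection{The proof of Lemma~\ref{l:small}}

Let $y$ be a proper closed walk at $v$, with configuration $c$. Let $x$ be a connector from an initial configuration to $v$, and let $z$ be a reset at $v$. For a closed path $\pi$, we write $\pi^{\Z}$ for its bi-infinite repetition.

\Paragraph{Step 1: trunks.}
Replace $y$ by a power, so that the map $e=\ex_y$ on the slave states of $c$ and the sink is idempotent. Let $T$ be the set of slave states fixed by $e$. The exit of every input of $y$ is in $T$ or is the sink. We call the thread of $t\in T$ a \emph{trunk}. Distinct trunks are disjoint.

If $t$ is priced, then by (P) its trunk has weight $0$. If $t$ is loaded, then all nodes of its trunk are loaded, and the trunk is \emph{isolated}: no edge of a tile leads into it from outside. Indeed, by (L) the load is constant along the trunk, so any other predecessor of a trunk node is a node of load $0$. Every node has a predecessor, and the predecessors of a node of load $0$ are again nodes of load $0$. This gives an infinite chain of predecessors in $y^{\Z}$. The chain crosses a whole copy of $y$, so the other predecessor lies on a trunk. This contradicts disjointness.

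A \emph{loop} is a closed path $\pi$ at $c$ with $\ex_\pi=e$ on inputs, in which the trunks of priced states of $T$ have weight $0$ and the trunks of loaded states of $T$ are isolated. Thus $y$ is a loop, and a concatenation of loops is a loop.

\Paragraph{Step 2: small labels on trunks.}
Let $\bar x$ be a shortening of $x$, and let $\bar z$ be a shortening of the reset $yz$. For $t\in T$ we define a new label of the same kind as in $v$:
\begin{compactitem}
\item if $t$ is forward, $\bar p(t)=\wt_{\bar z}(t)$ or $\bar\ell(t)=\cnt_{\bar z}(t)$;
\item if $t$ is backward, $\bar p(t)=\sup_{k\geq0}\wt_{\bar x\bar z^k}(t)$ or $\bar\ell(t)=0$.
\end{compactitem}
The sink keeps the price $0$. Since $\bar z$ and all $\bar x\bar z^k$ are connectors, the new labels are at most the old ones. The new loads sum to at most $N$.

Let $t\in T$ be backward and priced. In $yz$ its thread passes through $y$ last, so $\ex_{\bar z}(t)$ is a priced state of $T$ or the sink. The definition gives
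\begin{equation}
\label{eq:bar}
\bar p(t)\geq\wt_{\bar z}(t)+\bar p(\ex_{\bar z}(t)).
\end{equation}
After at most $n$ applications of $\ex_{\bar z}$, the state $t$ reaches the sink or a cycle of this map. On such a cycle all weights are $0$ by~\eqref{eq:bar}. Hence all new prices are at most $(n+1)CN$. Put $R=(n+2)CN$, so that $B=3R$ and $N\leq R$.

\Paragraph{Step 3: the cost of a loop.}
Let $\pi$ be a loop, and let $s$ be a source or a node off the trunks in $\pi^{\Z}$. The thread of $s$ reaches the sink or a priced trunk before it has crossed a further whole copy of $\pi$. Let $r(s)$ be its weight up to that point, plus the new price of that trunk, if any. Let $m(s)$ be the finite number of sources whose threads pass through $s$. Define
\[ \Cost(\pi)=\sum_{\sigma\text{ source of }\pi}r(\sigma)+\sum_{t\in T\text{ loaded}}\bar\ell(t)\,\wt_\pi(t). \]

Suppose that $\pi$ is labeled as a closed walk in $\GG$, with the same kinds of labels on $T$ as in $v$. Apply~\eqref{eq:charge} to $\pi^k$. The inputs outside $T$ and the sources in the two outermost copies contribute $O(1)$. Dividing by $k$ shows that $\ch(\pi)$ is given by the formula for $\Cost(\pi)$, with the walk's own labels on $T$ in place of $\bar p,\bar\ell$. In particular, $\Cost(y)\leq\ch(y)$.

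Among all concatenations $\pi\tilde\pi$ of two loops with at least $2\cdot\#y$ sources, choose one of least cost, and call it $\pi^*$. Comparison with $yy$ gives $\Cost(\pi^*)/\#\pi^*\leq\ch(y)/\#y$.

\Paragraph{Step 4: barriers.}
We claim that no node $s$ off the trunks of $\pi^*$ has both $m(s)>B$ and $r(s)>B$. Suppose that there is one. By symmetry we may assume that its cut splits the first loop as $\pi=\pi_1\pi_2$. Let $\rho=\pi_2\tilde\pi\pi_1$, and let $b$ be a shortening of $\rho$.

The path $\pi_1b\pi_2$ is a loop. Indeed, its inputs have the same exits as in $\pi_1\rho\pi_2=\pi\tilde\pi\pi$, and its trunks use only former trunk edges, in the same tiles. We compare $(\pi_1b\pi_2)\tilde\pi$ with $\pi^*$. Up to a shift, their repetitions are $(\rho b)^{\Z}$ and $\rho^{\Z}$.

Since $\rho$ contains the loop $\tilde\pi$, each input of $\rho$ or of $b$ exits on a trunk or at the sink. So, for a node $s$ off the trunks at our cut, $m(s)=\cnt_\rho(s)$, and $r(s)$ is $\wt_\rho(s)$ plus the price of its exit. Define $m'(s)$ and $r'(s)$ in the same way from $b$. Lemma~\ref{l:short} gives
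\[ m'(s)\leq m(s),\qquad \textstyle\sum_s m'(s)\leq N,\qquad r'(s)\leq\min(r(s),R). \]
The insertion of $b$ changes the cost in three ways.
\begin{compactitem}
\item A source of $\rho$ with exit $s$ now pays $r'(s)$ instead of $r(s)$.
\item A source of $b$ pays at most $R$, plus $r(s)$ if its exit is a node $s$ off the trunks.
\item The loaded trunks pay at most $N\cdot CN\leq NR$ within $b$.
\end{compactitem}
So the cost grows by at most
\[ \sum_s(mr'+m'r-mr)+2NR=\sum_s\bigl(m'r'-(m-m')(r-r')\bigr)+2NR\leq3NR-(2R)^2<0, \]
where we omit the argument $s$. The number of sources does not drop. This contradicts the choice of $\pi^*$.

\Paragraph{Step 5: relabeling.}
Label the trunks of $\pi^*$ by $\bar p$ and $\bar\ell$. Give every other node $s$ the price $r(s)$ if $r(s)\leq B$, and the load $m(s)$ otherwise. By Step~4 all labels are at most $B$. Conditions (P) and (L) hold because $r$ does not increase along threads, priced trunks have weight $0$, and loaded trunks are isolated. So $\pi^*$ is a closed walk in $\GG_B$ at some vertex $v^*$. By Step~3 its charge is $\Cost(\pi^*)$.

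We check that $\pi^*\bar z\pi^*$ is a reset at $v^*$, and that $\bar x\bar z\pi^*$ is a connector to $v^*$. The path $\bar z$ is killing and visits an accepting state.
\begin{compactitem}
\item A priced input $s$ of either path first crosses $\pi^*$. It leaves at a priced $t\in T$ or at the sink, having collected $p(s)-\bar p(t)$. If $t$ is forward, it then collects $\bar p(t)$ in $\bar z$ and ends. If $t$ is backward, then in the first path we use~\eqref{eq:bar} and the fact that priced trunks have weight $0$. In the second path we use $\wt_{\bar x\bar z}(t)\leq\bar p(t)$.
\item A loaded forward output $o\notin T$ is reached only by sources of the last copy of $\pi^*$. There are at most $\ell(o)$ of them by (L). By isolation, a loaded forward output $o\in T$ is reached only by the $\bar\ell(o)$ sources of $\bar z$ with exit $o$.
\end{compactitem}
So $v^*$ is admissible, and hence so are all vertices of $\pi^*$. Split $\pi^*$ into simple cycles. As charges are non-negative, one of them has a source and a ratio at most that of $\pi^*$. \qed

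\section{Proofs from Sections~\ref{s:sum} and~\ref{s:ext}}

\subsection{The proof of Lemma~\ref{l:star}}

Let $\beta$ be a future vector of $c$. Walk to its cycle, traverse it $k$ times, and continue with a fixed killing path. This gives killing paths $z_k$ from $c$, all with the same end, such that $\vw_{z_k}=\vw_{z_0}+k\beta$. Symmetrically, a past vector $\alpha$ gives killing paths $x_k$ to $c$ with $\va_{x_k}=\va_{x_0}+k\alpha$. So $\alpha\beta<0$ implies $(*)$, which is the last claim.

Together with~\eqref{eq:decomp}, this shows that $(*)$ holds if and only if, for some $c$ and $\beta$, either $\alpha\beta<0$ for a past vector $\alpha$, or $\va_{x'}\beta<0$ for a killing path $x'$ to $c$ of length at most $N$. These objects can be guessed and verified in polynomial space.

Let $x$ and $\beta$ witness $(*)$. Consider the accepting path $x_0(xz_{k_1}u)(xz_{k_2}u)\cdots$. Here $x_0$ leads from an initial configuration to the start of $x$, and $u$ returns there through a source and an accepting state. The sources up to the end of the $j$-th copy of $x$ have total value $k_j\,\va_x\beta$ plus a term that depends only on $k_1,\ldots,k_{j-1}$. Their number does not depend on $k_j$. For rapidly growing $k_j$ the value of the path is $-\infty$. \qed

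\subsection{The proof of Lemma~\ref{l:certsound}}

Let $\pi$ be a walk in $\HH$ from $(c,V,\mu,p)$ to $(c',V',\mu',p')$. Let $m$ be a row vector with $m-\mu\perp V$, and put $m'=mE_\pi+\va_\pi$. Then
\begin{equation}
\label{eq:tele}
m'-\mu'\perp V',\qquad \vw_\pi+E_\pi p'-p\in V,\qquad \ch(\pi)=f_\pi+m\vw_\pi+m'p'-mp .
\end{equation}
For one edge this follows from~\eqref{eq:edge}, since $\mu$ may be replaced by $m$ in the charge. For longer walks it follows by induction from~\eqref{eq:compose}.

Let $z,y$ be a certificate at $(c,V,\mu,p)$. Applying~\eqref{eq:tele} to $z$ with $m=\mu$ gives $\va_z-\mu\perp V$ and $\vw_z-p\in V$. Now apply it to $y^k$ with $m=\va_z$, so that $m'=\va_{zy^k}$. In the path $zy^kz$, the sources of $zy^k$ have total value
\begin{equation}
\label{eq:affine}
f_z+f_{y^k}+\va_z\vw_{y^k}+m'\vw_z
=k\cdot\ch(y)+f_z+\va_zp+m'(\vw_z-p).
\end{equation}
The last term equals $\mu(\vw_z-p)$, so the total is $k\cdot\ch(y)$ plus a constant.

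Consider the accepting path
\begin{equation}
\label{eq:path}
x_0\,(zy^{k_1}zu)(zy^{k_2}zu)\cdots,
\end{equation}
where $x_0$ leads from an initial configuration to $c$, and $u$ is a closed path with a source and an accepting state. The threads of sources before the $j$-th bracket end within its first factor $z$. So, as $k_j\to\infty$, the average at the end of $y^{k_j}$ tends to $\ch(y)/\#y\leq\lambda$, or to $-\infty$ if $\#y=0$. For rapidly growing $k_j$ the value is at most $\lambda$. \qed

\subsection{The proof of Lemma~\ref{l:certcomplete}}

Fix $\lambda'\in(\lambda,\lambda+1]$. For a killing closed path $\rho$, let
\[ \Cost(\rho)=f_\rho+\va_\rho\vw_\rho,\qquad F(\rho)=\Cost(\rho)-\lambda'\cdot\#\rho .\]
Thus $\Cost(\rho)$ is the total value of the sources of one period of $\rho^{\Z}$. Let $\Cost^+(\rho)\in\N$ be the same quantity with all weights replaced by their absolute values. A \emph{wheel} is a closed path all of whose rotations are killing. Rotating a wheel does not change $F$ or $\Cost^+$.

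\Paragraph{Step 1: there is a wheel with $F<0$.}
Take an accepting path of value below some $\lambda''<\lambda'$. Let it stay in a live component from cut $i_0$ on, and let the segment from $i_0$ to $i_1$ be killing. For arbitrarily large $K$, the first $K$ sources have total value at most $\lambda''K$.

For such a large $K$, let $x$ be the segment from $i_0$ to the end of the tile of the $K$-th source, and let $z$ be a killing segment that follows it. The total value is $f_x+\va_x\vw_z+O(1)$, where the constants do not depend on $K$. Decompose $z$ as in~\eqref{eq:decomp}. Since $(*)$ fails, $\va_x\vw_{z'}\leq\va_x\vw_z$.

Close $xz'$ to $\rho=xz'u$ with $|u|\leq N$. The at most $2N$ sources of $z'u$ have threads that end within the first $i_1-i_0$ tiles of the next copy of $x$. Hence $\Cost(\rho)\leq\lambda''K+O(1)$ and $\#\rho=K+O(1)$. For large $K$, the path $\rho\rho$ is a wheel with $F<0$.

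\Paragraph{Step 2: barriers.}
Among the wheels with $F<0$, choose one with least $\Cost^+$. Let $\rho$ be any of its rotations. Take any decompositions~\eqref{eq:decomp} with $x=z=\rho$. We claim that
\begin{equation}
\label{eq:gain}
\Gamma:=\Bigl(\sum_j\alpha_j\Bigr)\Bigl(\sum_l\beta_l\Bigr)\leq D .
\end{equation}
Let $b=z'x'$. It is a killing closed path with $\va_b=\va_{x'}$ and $\vw_b=\vw_{z'}$. Every rotation of $\rho b$ contains $\rho$ or $b$, so $\rho b$ is a wheel. By~\eqref{eq:compose},
\[ \Cost(\rho b)=\Cost(\rho)+\Cost(b)-(\va_\rho-\va_b)(\vw_\rho-\vw_b)=\Cost(\rho)+\Cost(b)-\Gamma .\]
The same identity holds for absolute weights, with some $\Gamma^+$ in place of $\Gamma$. We have $\Gamma^+\geq\Gamma$, because the $\alpha_j$ are non-negative and taking absolute weights can only increase the entries of the $\beta_l$.

The path $b$ has at most $2N$ sources, and their threads in $b^{\Z}$ have at most $2N$ edges. So $\Cost^+(b)\leq4CN^2$ and $F(b)\leq D$. If $\Gamma>D$, then $\rho b$ has smaller $F$ and smaller $\Cost^+$ than $\rho$, a contradiction. This proves~\eqref{eq:gain}.

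\Paragraph{Step 3: labels.}
Let $\rho_i$ be the rotation of the chosen wheel that starts at cut $i$, and let $c_i$ be the configuration there. Put $m_i=\va_{\rho_i}$ and $r_i=\vw_{\rho_i}$. If $\theta$ is the tile between cuts $i-1$ and $i$, then
\begin{equation}
\label{eq:mr}
m_i=m_{i-1}E_\theta+\va_\theta,\qquad r_{i-1}=\vw_\theta+E_\theta r_i .
\end{equation}
Lift $\rho_i^\omega$ to the future graph of $c_i$. Let $V_i$ be spanned by the vectors of all simple cycles made of edges of this lift. The map $(d,E)\mapsto(d,E_\theta E)$ sends the lift of $\rho_i^\omega$ into the lift of $\rho_{i-1}^\omega$, and it multiplies vectors by $E_\theta$. Closed walks split into simple cycles, so $E_\theta V_i\subseteq V_{i-1}$.

Fix decompositions $m_i=\va_{x'}+\sum_j\alpha_j$ and $r_i=\vw_{z'}+\sum_l\beta_l$. Put $p_i=\vw_{z'}$, so that $r_i-p_i\in V_i$.

Choose a basis of $V_i$ among its spanning vectors, and let $\beta$ belong to it. After the first period the lift has $E=0$, and cycles there have vector $0$. So the cycle of $\beta$ consists of edges of the lift of $\rho_i$, and $\beta$ occurs in some decomposition of $r_i$. By Lemma~\ref{l:star}, all products of past and future vectors are non-negative integers. Hence~\eqref{eq:gain} implies that $\alpha_j\beta\neq0$ for at most $D$ indices $j$.

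It follows that at most $nD$ of the $\alpha_j$ are not orthogonal to $V_i$. Let $\mu_i$ be their sum plus $\va_{x'}$. Then $m_i-\mu_i\perp V_i$, and $(c_i,V_i,\mu_i,p_i)$ is a vertex of $\HH$.

By~\eqref{eq:mr} we have
\begin{align*}
\vw_\theta+E_\theta p_i-p_{i-1}&=(r_{i-1}-p_{i-1})-E_\theta(r_i-p_i)\in V_{i-1},\\
\mu_{i-1}E_\theta+\va_\theta-\mu_i&=(m_i-\mu_i)-(m_{i-1}-\mu_{i-1})E_\theta\perp V_i .
\end{align*}
So the wheel is a closed walk in $\HH$. By~\eqref{eq:tele} with $m=m'=m_0$, its charge equals its cost.

\Paragraph{Step 4: a certificate.}
Split this closed walk into simple cycles. One of them, $y$, satisfies $\ch(y)<\lambda'\cdot\#y$. A rotation of the wheel is a killing closed walk at a vertex of $y$. The finite graph $\HH$ does not depend on $\lambda'$, so the same $y$ occurs for values $\lambda'$ arbitrarily close to $\lambda$. This $y$ gives a certificate. \qed

\subsection{The proof of Theorem~\ref{th:backward}}

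Post's correspondence problem is undecidable~\cite{post}. It asks, given pairs $(g_1,h_1),\ldots,(g_k,h_k)$ of words over $\{1,2\}$, whether $g_{i_1}\cdots g_{i_T}=h_{i_1}\cdots h_{i_T}$ for some $T\geq1$ and some $i_1,\ldots,i_T$. Let $[g]$ be the number that $g$ denotes in base $3$; this encoding is injective. Put
\[ A_i=\begin{pmatrix}3^{|g_i|}&0&[g_i]\\0&3^{|h_i|}&[h_i]\\0&0&1\end{pmatrix},\qquad
u_t=A_{i_t}\cdots A_{i_1}\begin{pmatrix}0\\0\\1\end{pmatrix}. \]
The entries of $u_t$ are $[g_{i_1}\cdots g_{i_t}]$, $[h_{i_1}\cdots h_{i_t}]$ and $1$. Let $\kappa\geq6$ be an integer that is at least twice every row sum of every $A_i$.

\Paragraph{Episodes.}
An \emph{episode} is a word
\[ i_1\,B_0\;i_2\,B_1\;\cdots\;i_T\,B_{T-1}\;\$\,B_T \qquad(T\geq1), \]
with \emph{blocks} $B_t=a^{X_t}b^{Y_t}c^{Z_t}$ and $X_0=Y_0=0$. The letter before a block is its \emph{header}. Let $v_t$ be the column vector with entries $X_t,Y_t,Z_t$, and put
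\[ e_t=\kappa v_t-A_{i_t}v_{t-1},\qquad
\Phi=2\sum_{t=1}^T\|e_t\|_2^2+2(X_T-Y_T)^2-Z_T^2 .\]

Suppose that the instance has no solution. We show that $\Phi\geq0$ for every episode. Let $\eta=\max_t\|e_t\|_\infty$ and $\delta_t=v_t-Z_0\kappa^{-t}u_t$. Then $\delta_0=0$ and $\delta_t=(A_{i_t}\delta_{t-1}+e_t)/\kappa$. So $\|\delta_t\|_\infty\leq\|\delta_{t-1}\|_\infty/2+\eta/6$, and by induction $\|\delta_t\|_\infty\leq\eta/3$. The first two entries of $u_T$ are distinct integers. With $\tau=Z_0\kappa^{-T}$ we get
\[ |X_T-Y_T|\geq\tau-2\eta/3,\qquad Z_T\leq\tau+\eta/3 .\]
Hence $0\leq Z_T\leq|X_T-Y_T|+\eta$, so $Z_T^2\leq2(X_T-Y_T)^2+2\eta^2$ and $\Phi\geq0$.

Suppose that $i_1,\ldots,i_T$ is a solution. For $m\geq1$, the vectors $v_t=m\kappa^{T-t}u_t$ define an episode $P_m$ of length $\Theta(m)$ with $\Phi=-m^2$.

\Paragraph{The automaton.}
The master automaton accepts the infinite concatenations of episodes. It remembers the last two headers, and whether the current block is $B_0$.

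The function $\Phi$ is an integer quadratic form in the variables $X_t,Y_t,Z_t$. Each monomial involves one block or two adjacent blocks. Its coefficient is determined by the letters that its variables count, by whether they lie in the same block, by the header of the earlier block, and by whether that block is $B_0$.

At a header, the master automaton invokes a slave automaton that reads one letter and returns $0$. At a letter counted by a variable $\xi$, it invokes a slave automaton that walks back to the header of the previous block, or to its own header in $B_0$. This slave automaton collects
\begin{compactitem}
\item the coefficient of $\xi^2$ on the first letter it reads,
\item twice this coefficient on each further letter counted by $\xi$, and
\item the coefficient of $\xi\xi'$ on each letter counted by another variable $\xi'$.
\end{compactitem}
Finitely many deterministic slave automata suffice. None of them leaves its episode, so the width is finite.

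Each slave automaton returns the increase of $\Phi$ caused by its first letter. Therefore the values returned on a non-empty prefix of an episode sum to $\Phi$ of an episode: the prefix itself if it contains $\$$, and the prefix followed by $\$$ otherwise.

If there is no solution, all partial sums are non-negative, so every word has value at least $0$. If there is a solution, consider $P_1P_2P_3\cdots$. Within $P_m$ the partial sums are $-m^3/3+O(m^2)$, and the number of returned values is $\Theta(m^2)$. So the averages tend to $-\infty$. Thus some word has value at most $-1$ if and only if the instance has a solution. \qed

\subsection{The proof of Theorem~\ref{th:limsup}}

Let the weights be non-negative, so that $(*)$ fails. If some word has $\flimsup$-value at most $\lambda$, then its $\flimavg$-value is at most $\lambda$, and Lemmas~\ref{l:paths} and~\ref{l:certcomplete} give a certificate.

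Conversely, let $z,y$ be a certificate. The total in~\eqref{eq:affine} is non-negative for all $k$, so $\ch(y)\geq0$ and hence $\#y\geq1$. Take the path~\eqref{eq:path} with $k_j=j$. Its $j$-th bracket has $j\cdot\#y+O(1)$ sources, of total value $j\cdot\ch(y)+O(1)$. As all values are non-negative, and one bracket is negligible compared with the $\Theta(j^2)$ earlier sources, the averages converge to $\ch(y)/\#y\leq\lambda$. So emptiness is equivalent to the existence of a certificate, which is in \PSPACE.

For signed weights, use the automaton from the proof of Theorem~\ref{th:backward}, but let each slave automaton walk forward. It stops at the header that follows the next block, or that follows its own block if this is $B_T$. It collects weights by the same three rules. The values returned on a complete episode again sum to $\Phi$.

If there is no solution, the partial sums are non-negative at the ends of all episodes, so the limit superior is at least $0$. If there is a solution, each of the $O(m)$ values returned on $P_m$ has absolute value $O(m)$. So the averages on $P_1P_2\cdots$ still tend to $-\infty$. \qed

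\end{document}
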